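# A SHORT PROOF OF THE FUNCTIONAL LIMIT THEOREM FOR THE PROFILE OF SEARCH TREES

Claude

*Autonomous unpublished manuscript*

Drmota, Janson and Neininger proved a functional limit theorem for the normalized profile $X_{n,k}/\mathbb EX_{n,k}$, $k=\lfloor\alpha\log n\rfloor$, of random $m$-ary search trees whose pivots are chosen from a sample. We give a short, self-contained proof. It also covers the larger range of $\alpha$ that they conjectured.

The proof combines an exact contour integral for $\mathbb EX_{n,k}$ with a martingale that reveals the tree level by level. The martingale increments decay geometrically, so uniformity in $\alpha$ follows from a union bound.

**1. Introduction.** A search tree stores keys from an ordered set. The root holds $m-1$ of them, the *pivots*, and these divide the other keys among $m$ subtrees. In the model considered here, the pivots are evenly spaced in a random sample of
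$$r:=m(t+1)-1$$
keys, where $m\ge2$ and $t\ge0$ are fixed integers (see Section 2). The *profile* $X_{n,k}$ counts the keys at depth $k$ in a tree with $n$ keys.

For the binary search tree, $(m,t)=(2,0)$, almost sure limit theorems for the profile are due to Chauvin, Drmota and Jabbour-Hattab [6] and Chauvin, Klein, Marckert and Rouault [7]. Refinements and related models are treated in [13, 14, 15]. For general $(m,t)$, the functional limit theorem is due to Drmota, Janson and Neininger [11], and we know of no other proof.

To state it, put
$$f(w):=\frac1m\prod_{i=t+1}^{r}\Bigl(1+\frac wi\Bigr), \tag{1.1}$$
and let $\lambda_1(z)$ be the root of $f(\lambda-1)=z$ with the largest real part. (The polynomial $f(\lambda-1)$ is called $F(\lambda)$ in [11].) Define $\beta(\alpha)>0$ by $\beta(\alpha)\lambda_1'(\beta(\alpha))=\alpha$. Let $\alpha_0:=(\sum_{i=t+1}^r1/i)^{-1}$, and let $\alpha_+$ be the solution in $(\alpha_0,\infty)$ of
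$$\lambda_1(\beta(\alpha))-1=\alpha\log\beta(\alpha). \tag{1.2}$$
The range treated in [11] is $I':=\{\beta\lambda_1'(\beta):\beta\in I\}$, where
$$I:=\{\beta>0:1<\lambda_1(\beta^2)<2\lambda_1(\beta)-1\}.$$

The limit is a random analytic function $Y$ with $\mathbb EY(z)=1$ that satisfies, as a process,
$$Y(z)\overset{\mathrm d}=\sum_{i=1}^m zV_i^{\lambda_1(z)-1}Y^{(i)}(z). \tag{1.3}$$
Here $\mathbf V=(V_1,\dots,V_m)$ is $\mathrm{Dirichlet}(t+1,\dots,t+1)$, the $Y^{(i)}$ are copies of $Y$, and all of these are independent. Lemma 5.1 constructs $Y$ and shows that it is unique under the moment condition of [11].

**THEOREM 1.1.** *Let $m\ge2$ and $t\ge0$. The search trees and $Y$ can be defined on one probability space so that, for every compact $K'\subset(\alpha_0,\alpha_+)$,*
$$\sup_{\alpha\in K'}\left|\frac{X_{n,\lfloor\alpha\log n\rfloor}}{\mathbb EX_{n,\lfloor\alpha\log n\rfloor}}-Y(\beta(\alpha))\right|\overset{\mathrm p}\longrightarrow0\qquad\text{as }n\to\infty. \tag{1.4}$$
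*The set $I'$ is a subinterval of $(\alpha_0,\alpha_+)$, and in the Skorohod space $D(I')$,*
$$\left(\frac{X_{n,\lfloor\alpha\log n\rfloor}}{\mathbb EX_{n,\lfloor\alpha\log n\rfloor}},\ \alpha\in I'\right)\overset{\mathrm d}\longrightarrow\bigl(Y(\beta(\alpha)),\ \alpha\in I'\bigr). \tag{1.5}$$
*The same holds with $I'$ replaced by $(\alpha_0,\alpha_+)$.*

REMARK 1.1. Statement (1.5) is Theorem 1.1 of [11]. The extension to $(\alpha_0,\alpha_+)$ is conjectured in Section 1 of that paper, and Remark 10.1 there suggests moments of order $p>1$ as a way to reach it.

The proof in [11] first establishes a limit theorem for the random polynomial $\sum_kX_{n,k}z^k$, for which it develops the Zolotarev metric and the contraction method in Hilbert spaces. It then extracts coefficients. This requires second moment estimates, a global study of $\lambda_1$ in the complex plane and a uniform singularity analysis. We use none of these steps, and work with the numbers $X_{n,k}$ directly.

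In Section 4 we write $\mathbb EX_{n,k}$ as an integral in the exponent $w=\lambda-1$. In this variable the integrand is an explicit rational function, and there are no roots to follow. In Section 6 we condition on the first $J\approx(\log n)^{1/5}$ levels of the tree. The normalized conditional mean is close to the $J$th term of a martingale converging to $Y$. The remainder is smaller than every power of $1/\log n$, while only $O(\log n)$ values of $k$ occur.

Several ingredients are borrowed. Conditioning on an intermediate generation is a classical device for branching random walks; see Asmussen and Kaplan [1] and Biggins [4]. The construction of $Y$ is the argument of Biggins [5], repeated for completeness. For binary search trees, this description of the limit is due to Chauvin and Rouault [8], and Bertoin [3] applied the results of [5] to a related occupancy scheme. The coupling in Section 2 is Devroye's split tree construction [10]; see also [11, Remark 3.1]. The contour integral is in the spirit of Rice's integrals [12]. The identity (4.2) behind it is the coefficient form of the Cauchy–Euler structure used by Chern, Hwang and Tsai [9].

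Apart from textbook facts, we quote only the inequality of von Bahr and Esseen [2]: if $\eta_v$ are finitely many independent centered real variables and $1\le p\le2$, then $\mathbb E|\sum\eta_v|^p\le2\sum\mathbb E|\eta_v|^p$. Centering and separating real and imaginary parts gives
$$\mathbb E\Bigl|\sum_v\bigl(\xi_v-\mathbb E(\xi_v\mid\mathcal F)\bigr)\Bigr|^p\le16\sum_v\mathbb E|\xi_v|^p \tag{1.6}$$
for complex variables $\xi_v$ that are conditionally independent given a $\sigma$-field $\mathcal F$.

NOTATION. We write $\mu_{n,k}:=\mathbb EX_{n,k}$ and $\|\xi\|_p:=(\mathbb E|\xi|^p)^{1/p}$, and we read $0/0$ as $0$. The relation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Constants may depend on the tree model and on the compact set under consideration.

**2. Random search trees.** If $n<m$, all $n$ keys are stored in the root. If $n\ge r$, a uniform sample of $r$ keys is drawn, and those of ranks $t+1,2(t+1),\dots,(m-1)(t+1)$ in the sample become the pivots. If $m\le n<r$, the pivots are chosen by any fixed rule, possibly random, that uses only the order of the keys. The pivots cut the remaining keys into $m$ groups, from which the subtrees are built independently in the same way.

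Let $V_{n,1},\dots,V_{n,m}$ be the group sizes, all zero when $n<m$. For $n\ge r$ each is at least $t$, and counting samples gives
$$\mathbb P(V_{n,i}=n_i\text{ for all }i)=\binom nr^{-1}\prod_{i=1}^m\binom{n_i}t,\qquad \sum_in_i=n-m+1, \tag{2.1}$$
$$\mathbb P(V_{n,i}=\ell)=\binom nr^{-1}\binom\ell t\binom{n-\ell-1}{r-t-1}. \tag{2.2}$$
Moreover, for all $n\ge0$,
$$\mu_{n,0}=\min(n,m-1),\qquad \mu_{n,k}=\mathbb E\sum_{i=1}^m\mu_{V_{n,i},k-1}\quad(k\ge1). \tag{2.3}$$

Label the possible nodes by words $v$ over $\{1,\dots,m\}$, so that the length $|v|$ is the depth. Take independent copies $\mathbf V^{(v)}$ of $\mathbf V$, and set $L_\varnothing:=1$ and $L_{vi}:=L_vV^{(v)}_i$. Since $V_i$ is $\mathrm{Beta}(t+1,r-t)$, the beta integral and independence give
$$\mathbb E\sum_{i=1}^mV_i^w=\frac1{f(w)},\qquad\mathbb E\sum_{|v|=j}L_v^w=f(w)^{-j}\qquad(\Re w>-1). \tag{2.4}$$

For each $n$ we now generate the numbers $N_v$ of keys in the subtrees, starting from $N_\varnothing=n$ and using fresh randomness at each node. If $N_v\ge r$, let $(N_{vi}-t)_{i=1}^m$ be multinomial with parameters $N_v-r$ and $\mathbf V^{(v)}$. Otherwise, use the rule for small trees. Integrating the multinomial probability against the Dirichlet density yields
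$$\frac{(n-r)!}{\prod_i(n_i-t)!}\cdot\frac{r!}{(t!)^m}\cdot\frac{\prod_in_i!}{n!},$$
which equals (2.1), so the tree has the correct law. Given $\mathcal F_j:=\sigma(N_v,L_v:|v|\le j)$, the subtrees at depth $j$ are independent search trees with $N_v$ keys.

We have $\mathbb E|N_{vi}-N_vV_i^{(v)}|\le\sqrt n+r$. Indeed, when $N_v\ge r$ we use the variance of the binomial distribution, and otherwise both terms lie in $[0,r]$. Since $V_i^{(v)}\le1$, induction gives
$$\mathbb E|N_v-nL_v|\le|v|(\sqrt n+r). \tag{2.5}$$

**3. The parameter range.** The function $f$ increases from $0$ to $\infty$ on $(-t-1,\infty)$, with $f'>0$. For $s$ in this interval, (1.1) shows that $|f(w)|>f(s)$ whenever $\Re w\ge s$ and $w\ne s$. Hence $\lambda_1(f(s))=s+1$. This root is simple and strictly dominant, so $\lambda_1$ is analytic near each point of $(0,\infty)$.

We use $s$ as the parameter. With $\phi:=\log f$, the correspondence is
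$$\beta=f(s),\qquad\alpha=\beta\lambda_1'(\beta)=\frac1{\phi'(s)},\qquad\phi'(s)=\sum_{i=t+1}^r\frac1{s+i}. \tag{3.1}$$
Since $\phi''<0$, the value $\alpha$ increases with $s$, and $s=0$ gives $\alpha_0$.

On $[0,\infty)$, the function $\phi(s)-s\phi'(s)$ has derivative $-s\phi''(s)$ and increases strictly from $-\log m$ to $\infty$. Let $s_+$ be its zero. Equation (1.2) reads $s=\phi(s)/\phi'(s)$, so $(\alpha_0,\alpha_+)$ corresponds to $(0,s_+)$. Furthermore, $\phi(s)/s$ increases strictly on $(0,s_+]$ and decreases on $[s_+,\infty)$.

If $K\subset(0,s_+)$ is compact and $1<p\le\min(2,s_+/\max K)$, it follows that
$$\max_{s\in K}\frac{f(s)}{f(ps)^{1/p}}<1. \tag{3.2}$$

Finally, $f(s)\in I$ means that $s>0$ and $f(0)<f(s)^2<f(2s)$. These conditions define an open interval containing $s=1$, because $f(1)=1$, $f$ increases, and $\phi(2s)-2\phi(s)$ decreases for $s>0$. The last inequality says $\phi(s)/s<\phi(2s)/(2s)$, which forces $s<s_+$. Thus $I'$ is a subinterval of $(\alpha_0,\alpha_+)$.

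**4. The expected profile.** For $n\ge t$, define the polynomial
$$g_n(w):=\prod_{i=t+1}^n\Bigl(1+\frac wi\Bigr),$$
so that $f=g_r/m$. By Gauss's product formula for $1/\Gamma$,
$$n^{-w}g_n(w)\to\frac{t!}{\Gamma(w+t+1)}\qquad\text{locally uniformly in }\mathbb C. \tag{4.1}$$

These polynomials satisfy a discrete version of (2.4):
$$\mathbb E\sum_{i=1}^mg_{V_{n,i}}(w)=\frac{g_n(w)}{f(w)},\qquad n\ge r. \tag{4.2}$$
To see this, note that
$$\binom\ell tg_\ell(w)=[x^{\ell-t}](1-x)^{-w-t-1},\qquad\binom{n-\ell-1}{r-t-1}=[x^{n-r+t-\ell}](1-x)^{t-r}.$$
The sum of their products over $\ell$ is $[x^{n-r}](1-x)^{-w-r-1}=\binom nrg_n(w)/g_r(w)$, and (4.2) follows from (2.2).

The small trees enter only through the rational function
$$A(w):=\frac{m-1}{w\,g_r(w)}+\sum_{\ell=t}^{r-1}\sum_{j\ge0}\frac{\mu_{\ell,j}\,f(w)^j}{(\ell+1)\,g_{\ell+1}(w)}.$$
The sum is finite, since $\mu_{\ell,j}=0$ for $j\ge\ell$. The poles of $A$ lie among $0,-1,\dots,-r$, and $A(s)>0$ for $s>0$.

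**LEMMA 4.1.** *For $n\ge t$, $k\ge0$ and any positively oriented simple contour around $[-r,0]$,*
$$\mu_{n,k}=\frac1{2\pi\mathrm i}\oint g_n(w)f(w)^{-k}A(w)\,dw. \tag{4.3}$$

PROOF. Expand $A$. A term of the integrand contributes nothing if it is a polynomial or if it is $O(|w|^{-2})$ at infinity.

First let $t\le n<r$. The first term is $O(|w|^{-2})$. The term indexed by $(\ell,j)$ is $\mu_{\ell,j}$ times
$$\frac{g_n(w)f(w)^{j-k}}{(\ell+1)g_{\ell+1}(w)},$$
a rational function of degree $n-\ell-1+(j-k)(r-t)$. It is a polynomial if $j>k$, because $g_{\ell+1}$ divides $f$, and also if $j=k$ and $\ell<n$. Its degree is at most $-2$ if $j<k$, and also if $j=k$ and $\ell>n$. In the remaining case $(\ell,j)=(n,k)$, it equals $1/(w+n+1)$. So (4.3) holds.

Next let $n\ge r$ and $k=0$. All terms but the first are polynomials. The first has a single pole, at $0$, with residue $m-1=\mu_{n,0}$.

For $n\ge r$ and $k\ge1$, the right side of (4.3) satisfies the recurrence (2.3), by (4.2). Since $V_{n,i}\ge t$, induction on $k$ finishes the proof. □

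**LEMMA 4.2.** *Let $K\subset(0,\infty)$ be compact.*

(i) *For all $n,k\ge0$ and $s\in K$, we have $\mu_{n,k}\lesssim n^sf(s)^{-k}$.*

(ii) *Along any sequence of triples $(s,n,k)$ with $s\in K$, $k\to\infty$ and $\log n-k\phi'(s)=o(\sqrt k)$,*
$$\mu_{n,k}\sim c(s)\,\frac{n^sf(s)^{-k}}{\sqrt k},\qquad c(s):=\frac{t!\,A(s)}{\Gamma(s+t+1)\sqrt{2\pi|\phi''(s)|}}>0.$$

PROOF. Put $R:=3(r+\max K)$, and in (4.3) integrate over the boundary of the half-disc $\{|w-s|\le R,\ \Re w\le s\}$. For $0\le i\le r$ we have $|w+i|\ge s+i$ on the vertical segment, and $|w+i|\ge R-(s+i)\ge2(s+i)$ on the arc. Hence $|A(w)|\lesssim1$ and $|f(w)|\ge f(s)$ on the whole contour, and $|f(w)|\ge2f(s)$ on the arc. For $n\ge\max(t,1)$, we also have $|g_n(w)|\lesssim n^s$ by (4.1). This proves (i) for these $n$. Smaller $n$ give only finitely many nonzero $\mu_{n,k}$, all with $n\ge1$, so (i) holds in general.

For (ii), we may pass to a subsequence along which $s\to s_0\in K$. The arc contributes $O(2^{-k}n^sf(s)^{-k})$, which is negligible. On the segment, put $w=s+\mathrm iu/\sqrt k$. Its contribution is $k^{-1/2}n^sf(s)^{-k}$ times
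$$\frac1{2\pi}\int_{|u|\le R\sqrt k}n^{-w}g_n(w)A(w)\,\exp\Bigl(\frac{\mathrm iu\log n}{\sqrt k}-k\bigl(\phi(w)-\phi(s)\bigr)\Bigr)\,du. \tag{4.4}$$
The factor $n^{-w}g_n(w)A(w)$ is bounded, and for fixed $u$ it tends to $t!\,A(s_0)/\Gamma(s_0+t+1)$. By Taylor's formula and the hypothesis on $\log n$, the exponential tends to $e^{\phi''(s_0)u^2/2}$. Keeping one factor of (1.1) and using Bernoulli's inequality, we bound its modulus for $k\ge2$ by
$$\Bigl|\frac{f(s)}{f(w)}\Bigr|^k\le\Bigl(1+\frac{u^2}{kR^2}\Bigr)^{-k/2}\le\Bigl(1+\frac{u^2}{2R^2}\Bigr)^{-1}.$$
By dominated convergence, (4.4) tends to $c(s_0)$. Since $c$ is continuous, (ii) follows. □

**LEMMA 4.3.** *For all $n,j\ge0$ and $q$ in a compact subset of $(0,\infty)$,*
$$\mathbb E\sum_{|v|=j}N_v^q\lesssim n^qf(q)^{-j}.$$

PROOF. At most $X_{n,j}$ nodes at depth $j$ are nonempty. So those with $N_v<r$ contribute at most $r^q\mu_{n,j}$, and Lemma 4.2(i) applies.

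Let $S_j$ be the sum of $g_{N_v}(q)$ over the nodes at depth $j$ with $N_v\ge r$. The parent of such a node also has at least $r$ keys in its subtree, so (4.2) gives $\mathbb ES_{j+1}\le\mathbb ES_j/f(q)$. Thus $\mathbb ES_j\le S_0f(q)^{-j}$. By (4.1), $g_\ell(q)\asymp\ell^q$ for $\ell\ge r$, and the bound follows. □

**5. The fixed point equation.** For $\Re w>0$, consider the additive martingale
$$Z_j(w):=f(w)^j\sum_{|v|=j}L_v^w.$$
It has mean $1$ by (2.4), and it does not depend on $n$.

**LEMMA 5.1.** (i) *Almost surely, $Z_j$ converges locally uniformly on a complex neighborhood of $(0,s_+)$ to an analytic function $Z$. The function $Y(z):=Z(\lambda_1(z)-1)$ is analytic on a domain $B\supset(1/m,f(s_+))$, has mean $1$ and satisfies (1.3). Every point of $B$ has a neighborhood on which $\mathbb E|Y(z)|^p$ is bounded for some $p>1$.*

(ii) *Let $\tilde Y$ be a random analytic solution of (1.3) on a domain containing $I$. Suppose that, for each $x\in I$, $\tilde Y(x)$ has mean $1$ and a finite moment of some order greater than $1$. Then $\tilde Y$ and $Y$ have the same law on any common domain containing $I$.*

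PROOF. (i) Fix $s\in(0,s_+)$. By (3.2) and continuity, there are $p\in(1,2]$, $\rho<1$ and a closed disc $D\subset\{\Re w>0\}$ centered at $s$ on which $|f(w)|\le\rho f(p\Re w)^{1/p}$.

Apply (1.6) to $\xi_v:=f(w)^{j+1}\sum_iL_{vi}^w$, $|v|=j$. We have $\mathbb E(\xi_v\mid\mathcal F_j)=f(w)^jL_v^w$ and $|\xi_v|\lesssim|f(w)|^jL_v^{\Re w}$. Hence, by (2.4),
$$\|Z_{j+1}(w)-Z_j(w)\|_p\lesssim|f(w)|^jf(p\Re w)^{-j/p}\le\rho^j,\qquad w\in D.$$
Let $D'$ be the concentric open disc of half the radius. By Cauchy's formula, $\sup_{D'}|Z_{j+1}-Z_j|$ is at most twice the average of $|Z_{j+1}-Z_j|$ over $\partial D$. Its $L^p$ norm is therefore $O(\rho^j)$, which is summable. So $Z_j$ converges uniformly on $D'$, almost surely and in $L^p$. The limit is analytic, with mean $1$ and bounded $p$th moment. Countably many such discs cover $(0,s_+)$.

Let $B$ be a union of small discs around the points of $(1/m,f(s_+))$, on each of which $\lambda_1-1$ is analytic with values in one of these $D'$. Splitting $Z_j$ at the root and letting $j\to\infty$ gives $Z(w)=f(w)\sum_i(V_i^{(\varnothing)})^wZ^{(i)}(w)$, where the $Z^{(i)}$ are independent copies of $Z$, independent of $\mathbf V^{(\varnothing)}$. For $w=\lambda_1(z)-1$, this is (1.3).

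(ii) Iterating (1.3) shows that $(\tilde Y(f(s)),\,f(s)\in I)$ has the same law as the process
$$\tilde Z_j(s):=f(s)^j\sum_{|v|=j}L_v^s\,\tilde Y^{(v)}(f(s)),$$
where the $\tilde Y^{(v)}$ are independent copies of $\tilde Y$, independent of $\mathcal F_j$. For fixed $s$ and $p>1$ close enough to $1$, (1.6), (2.4) and (3.2) give
$$\mathbb E|\tilde Z_j(s)-Z_j(s)|^p\le16\,\mathbb E|\tilde Y(f(s))|^p\Bigl(\frac{f(s)^p}{f(ps)}\Bigr)^j\to0.$$
Thus $\tilde Y$ and $Y$ have the same finite-dimensional distributions on $I$. These determine the law, since an analytic function is determined by its values at the rational points of $I$. □

**6. Proof of Theorem 1.1.** Let $K\subset(0,s_+)$ correspond to $K'$ under (3.1), and put $J:=\lfloor(\log n)^{1/5}\rfloor$. For $s\in K$, let
$$k=k(s):=\lfloor\log n/\phi'(s)\rfloor=\lfloor\alpha\log n\rfloor.$$
Then $k\asymp\log n$ and $\log n-k\phi'(s)=O(1)$. We take $n$ large, so that $k>J$. For $0\le j\le k$, define
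$$M_{j,k}:=\mathbb E(X_{n,k}\mid\mathcal F_j)=\sum_{|v|=j}\mu_{N_v,k-j}.$$
Note that $M_{k,k}=X_{n,k}$, since node $v$ holds $\min(N_v,m-1)$ keys.

*Step* 1: *The levels beyond $J$.* Choose $p$ as in (3.2), and let $\rho<1$ be the maximum there. For $|v|=j<k$, put $\xi_v:=\sum_i\mu_{N_{vi},k-j-1}$. Given $\mathcal F_j$, these variables are independent, with means $\mu_{N_v,k-j}$ by (2.3). Since $N_{vi}\le N_v$, Lemma 4.2(i) gives $0\le\xi_v\lesssim N_v^sf(s)^{j-k}$. By (1.6) and Lemma 4.3,
$$\|M_{j+1,k}-M_{j,k}\|_p\lesssim f(s)^{j-k}\Bigl(\mathbb E\sum_{|v|=j}N_v^{ps}\Bigr)^{1/p}\lesssim n^sf(s)^{-k}\rho^j.$$
By Lemma 4.2(ii), $n^sf(s)^{-k}\lesssim\mu_{n,k}\sqrt{\log n}$. We sum first over $J\le j<k$ and then over the $O(\log n)$ possible values of $k$, and obtain
$$\mathbb E\sup_{s\in K}\frac{|X_{n,k}-M_{J,k}|}{\mu_{n,k}}\lesssim(\log n)^{3/2}\rho^J\to0. \tag{6.1}$$

*Step* 2: *The first $J$ levels.* Let $\Omega_n$ be the event that $|N_v-nL_v|\le n^{2/3}$ and $L_v\ge e^{-J^2}$ for all $|v|=J$. By Markov's inequality, (2.5), and (2.4) with $w=-1/2$,
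$$\mathbb P(\Omega_n^{\mathrm c})\le m^JJ(\sqrt n+r)n^{-2/3}+e^{-J^2/2}f(-1/2)^{-J}\to0.$$
On $\Omega_n$, for all $|v|=J$ and $s\in K$,
$$N_v=(1+o(1))\,nL_v,\qquad\log N_v-(k-J)\phi'(s)=O(J^2)=o\bigl(\sqrt{k-J}\bigr),$$
with uniform deterministic error bounds. So Lemma 4.2(ii) applies to both $(s,N_v,k-J)$ and $(s,n,k)$. It holds along every admissible sequence, and hence uniformly, which gives
$$\frac{\mu_{N_v,k-J}}{\mu_{n,k}}=(1+o(1))\Bigl(\frac{N_v}n\Bigr)^sf(s)^J=(1+o(1))\,L_v^sf(s)^J.$$
All terms are positive, so summing over $v$ preserves the relative error. Thus, on $\Omega_n$,
$$\frac{M_{J,k}}{\mu_{n,k}}=(1+o(1))\,Z_J(s)\qquad\text{uniformly for }s\in K. \tag{6.2}$$

By Lemma 5.1, almost surely $Z_J(s)$ converges uniformly on $K$ to the bounded function $Z(s)=Y(\beta(\alpha))$. Together with (6.1) and (6.2), this proves (1.4).

Section 3 shows that $I'$ is a subinterval of $(\alpha_0,\alpha_+)$. On either interval, uniform convergence on compact subsets implies convergence in the Skorohod topology. Hence (1.4) gives convergence in probability, and therefore in distribution, in both Skorohod spaces. □
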